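\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
}

\newcommand{\oct}{\mathcal{O}}
\newcommand{\mouf}{\mathbb{M}}
\newcommand{\PO}{\mathbb{P}^2(\oct)}
\newcommand{\outE}{{}^2\!E^{29}_{6,1}}
\newcommand{\innE}{{}^1\!E^{28}_{6,2}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}

\begin{document}

\title{Moufang sets from polarities of octonion planes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-5ex}

\begin{abstract}
Callens and De Medts determined the Moufang sets formed by the absolute points of a polarity of an octonion plane.
Four families occur, and one of them consists precisely of the Moufang sets of the algebraic groups of index $\outE$.

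We give a short proof of this theorem, valid in every characteristic.
It needs neither the classification of polarities nor a structure theorem for outer forms of $E_6$.
The first is replaced by one functional equation.
The second is replaced by the fact that, on a hyperbolic quadric of type $D_4$, two generators from different families always meet.
\end{abstract}

\section{Introduction}

The proper rational parabolic subgroups of a simple algebraic group of relative rank one, together with their unipotent radicals, form a Moufang set in the sense of J.~Tits \cite{Durham}.
For exceptional groups it is usually hard to write this Moufang set down.
In some cases it can be found inside a projective plane, as the set of absolute points of a polarity.

Let $\oct$ be an octonion division algebra.
The polarities of the plane $\PO$ with absolute points were classified by F.D.~Veldkamp \cite{Veldkamp} in characteristic different from two, and by N.~Knarr and M.~Stroppel \cite{KS1, KS2} in general.
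Extending work of T.~De Medts and H.~Van Maldeghem \cite{DMVM}, E.~Callens and T.~De Medts \cite{CDM} determined the associated Moufang sets.
Every polarity with at least three absolute points comes from an automorphism $\eta$ of $\oct$ with $\eta^2=1$, and its Moufang set is given by the formulas \eqref{eq:U} and \eqref{eq:tau} below.
Depending on $\eta$, this Moufang set is
\begin{compactenum}[(I)]
\item of type $F_4$;
\item that of an algebraic group of index $\outE$;
\item hermitian of type $C_4$ (in characteristic different from two); or
\item projective over a $5$-dimensional subspace of $\oct$ (in characteristic two).
\end{compactenum}
The main point is (II), together with its converse: every group of index $\outE$ is obtained in this way \cite[Theorem 5.3]{CDM}.

The proof in \cite{CDM} relies on S.~Garibaldi's description \cite{Garibaldi} of the groups of index $\outE$, which has to be carried over to characteristics $2$ and $3$, and on the results of Knarr and Stroppel.
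It also involves two different polarities, which are matched by a change of coordinates.
Garibaldi and H.P.~Petersson \cite{GP} classify these groups in all characteristics by means of the Rost invariant and Pfister forms.
B.~M\"uhlherr and R.M.~Weiss \cite{MW} obtain another formula for their Moufang sets, by a long calculation in Tits quadrangles.

Our goal is to prove (I)--(IV) and the converse directly.
Rather than classifying the groups of index $\outE$, we show that such a group acquires an octonion plane as its building over a quadratic extension (Lemma~\ref{le:nonsplit}).
The Galois involution is then a polarity of this plane, and a few substitutions put any such polarity in normal form (Proposition~\ref{pr:normal}).
Moreover, our coordinates are chosen so that both the polarity and the map $\tau$ come from reversing the order of three indices, which removes the remaining coordinate calculations.
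Besides the general theory of algebraic groups and of composition algebras, we quote only Tits' list of indices and the classical description of the \emph{inner} forms of index $\innE$.

Several ingredients are not new.
Descent of parabolic subgroups is due to Borel and Tits \cite{BT}; see \cite{MPW} for its building-theoretic form.
The twisted group in Theorem~\ref{th:II} is, up to coordinates, the one used in \cite{Garibaldi, CDM}.
The argument for Lemma~\ref{le:mouf} and the isomorphism in Theorem~\ref{th:III} are taken from \cite{CDM}, and are given here in full.
The statements in section~\ref{ss:types} go back to \cite{Veldkamp, KS1, KS2}.
Lemma~\ref{le:nonsplit} also follows from \cite{GP}; our proof uses the familiar device of comparing a parabolic subgroup with its Galois conjugate.

Sections~\ref{se:planes} and~\ref{se:mouf} recall the background.
In section~\ref{se:pol} we find all polarities and compute their Moufang sets, which we identify in section~\ref{se:ident}.

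\section{Octonion planes}\label{se:planes}

Throughout, $\oct$ is an octonion division algebra with center $E$, norm $N$, trace $T$ and standard involution $a\mapsto\bar a$.
We refer to \cite[Chapter 1]{SV} for its basic properties.
Automorphisms of $\oct$ are not assumed to be $E$-linear.
Automorphisms and anti-automorphisms preserve $E$ and respect minimal polynomials, so they commute with $N$, $T$ and the standard involution.

The plane $\PO$ has points $(a,b)$, $(c)$, $(\infty)$ and lines $[m,n]$, $[l]$, $[\infty]$, with coordinates in $\oct$.
The line $[m,n]$ consists of $(m)$ and the points $(a,b)$ with $ma+b=n$.
The line $[l]$ consists of $(\infty)$ and the points $(l,b)$, and $[\infty]$ consists of $(\infty)$ and the points $(c)$.
Two flags $(p,L)$ and $(q,M)$ are \emph{opposite} if $p\notin M$ and $q\notin L$.
We single out the opposite flags
\[ F_\infty=\bigl((\infty),[\infty]\bigr), \qquad F_0=\bigl((0,0),[0,0]\bigr). \]

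For a flag $F=(p,L)$, let $R_F$ be the group generated by the elations with center $p$ and the elations with axis $L$.
The group $R_{F_\infty}$ consists of the maps
\begin{equation}\label{eq:x}
x(A,B,M)\colon \begin{cases} (a,b)\mapsto(a+A,\ b+B-Ma),\\ [m,n]\mapsto[m+M,\ n+B+mA+MA]. \end{cases}
\end{equation}
Since $x(A,B,M)$ sends $F_0$ to $\bigl((A,B),[M,B+MA]\bigr)$, this group is sharply transitive on the flags opposite $F_\infty$.
The plane is flag-transitive, so the same holds for every flag.

We also use the classical model of $\PO$ in the Albert algebra $J$ of hermitian $3\times3$ matrices over $\oct$; see \cite{Faulkner}.
There is a point $(x)$ and a line $[x]$ for each subspace $Ex$ spanned by a rank one element of $J$, and $(x)$ lies on $[y]$ if and only if $\langle x,y\rangle=0$, where $\langle\, ,\rangle$ is the trace form of $J$.
For a column $v$ with entries $v_1,v_2,v_3$, one of which is $1$, we write $(v_1:v_2:v_3)$ and $[v_1:v_2:v_3]$ for the point and the line given by $x=v\bar v^{\mathsf T}$.
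We identify the two models by
\begin{equation}\label{eq:chart}
\begin{aligned}
(a,b)&=(b:a:1), & (c)&=(-c:1:0), & (\infty)&=(1:0:0),\\
[m,n]&=[1:\bar m:-\bar n], & [l]&=[0:1:-\bar l\,], & [\infty]&=[0:0:1].
\end{aligned}
\end{equation}
Incidence is respected, because $\langle v\bar v^{\mathsf T},w\bar w^{\mathsf T}\rangle=N(\sum_i\bar w_iv_i)$ for $v$ in the first row and $w$ in the second.

Let $H$ be the algebraic $E$-group of linear maps preserving the cubic norm of $J$.
For $g\in H$, define $g^\dagger$ by $\langle gx,g^\dagger y\rangle=\langle x,y\rangle$.
Then $H(E)$ acts on $\PO$ by $(x)\mapsto(gx)$ and $[y]\mapsto[g^\dagger y]$.
We number the Dynkin diagram of $E_6$ as Bourbaki does, so that its symmetry interchanges $\alpha_1$ with $\alpha_6$ and $\alpha_3$ with $\alpha_5$.
The following facts are classical, and hold in every characteristic; see \cite[Chapter 42]{TW}, \cite[Chapter 17]{Springer} and \cite[Section 15]{GPR}.

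\begin{theorem}\label{th:inner}
\begin{compactenum}[\rm (i)]
\item The group $H$ is simply connected of index $\innE$, with distinguished vertices $\alpha_1$ and $\alpha_6$, and $\dagger$ is an automorphism of $H$.
Every simply connected $E$-group of this index is isomorphic to $H$ for some $\oct$.
\item The building of $H$ over $E$ is $\PO$. That is, the proper parabolic $E$-subgroups are the stabilizers of the points, the lines and the flags, with points and lines corresponding to the two distinguished vertices.
If $P_F$ is the stabilizer of a flag $F$, then the group of $E$-points of its unipotent radical maps isomorphically onto $R_F$.
\item The maps $x\mapsto dxd$, with $d=\diag(d_1,d_2,d_3)$ and $d_1d_2d_3=1$, form the maximal $E$-split torus $S$ of $P_{F_\infty}\cap P_{F_0}$.
The simple roots of $S$ determined by $P_{F_\infty}$ are $d_1/d_2$ and $d_2/d_3$.
\end{compactenum}
\end{theorem}

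In particular, $H(E)$ is transitive on ordered pairs of opposite flags.
We write $\lambda$ for the cocharacter of $S$ given by $d=\diag(t,1,t^{-1})$. By \eqref{eq:chart}, it acts as
\begin{equation}\label{eq:lambda}
\lambda(t)\colon\ (a,b)\mapsto(ta,t^2b),\quad [m,n]\mapsto[tm,t^2n] \qquad (t\in E^\times).
\end{equation}

\section{Moufang sets}\label{se:mouf}

A \emph{Moufang set} is a set $X$ with a family of permutation groups $(U_x)_{x\in X}$, the \emph{root groups}, such that each $U_x$ fixes $x$, is sharply transitive on $X\setminus\{x\}$, and permutes the family by conjugation.
If $G$ is a simple $k$-group of relative rank one, then $\mouf(G)$ denotes the Moufang set of its proper parabolic $k$-subgroups, whose root groups are the groups of $k$-points of the unipotent radicals.
It is not affected by central isogenies.

\subsection{The Moufang sets $\mouf(U,\tau)$}\label{ss:Utau}

Let $(U,+)$ be a group, possibly non-abelian, and let $\tau$ be a permutation of $X=U\cup\{\infty\}$ interchanging $0$ and $\infty$.
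Following \cite{DMW}, we write $\mouf(U,\tau)$ for the Moufang set on $X$, if there is one, in which $U_\infty$ is the group of right translations of $U$ and $U_0=\tau U_\infty\tau^{-1}$.
These two groups determine the other root groups.
An automorphism $\varepsilon$ of $U$ normalizes $U_\infty$, so $\mouf(U,\tau\circ\varepsilon)=\mouf(U,\tau)$.

\subsection{Projective and hermitian Moufang sets}\label{ss:examples}

The \emph{projective Moufang set} $\mouf(\oct)$ is given by $U=(\oct,+)$ and $\tau(b)=-b^{-1}$.

Next, let $D$ be a quaternion division algebra of characteristic different from two, and let $h$ be an anisotropic hermitian form, with respect to the standard involution, on a right $D$-vector space $V$.
The \emph{hermitian Moufang set} of $h$ is $\mouf(U_h,\tau_h)$, where
\begin{gather*}
U_h=\{(v,t)\in V\times D\mid T(t)=h(v,v)\},\\
(v,t)+(v',t')=\bigl(v+v',\,t+t'+h(v',v)\bigr), \qquad \tau_h(v,t)=(vt^{-1},t^{-1}).
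\end{gather*}
It belongs to the unitary group of the sum of $h$ and a hyperbolic plane, which has absolute type $C_{\dim V+2}$; see \cite[Table II]{Boulder}.

\section{The polarities of $\PO$}\label{se:pol}

A \emph{polarity} $\Psi$ is an incidence-preserving involution interchanging points and lines.
A point $p$ is \emph{absolute} if $p\in\Psi(p)$, and we identify it with the \emph{absolute flag} $(p,\Psi(p))$.
Distinct absolute flags are opposite.
Indeed, if $p\neq q$ are absolute and $q\in\Psi(p)$, then $p\in\Psi(q)$, so that $\Psi(p)$ and $\Psi(q)$ would both be the line $pq$.

\subsection{The Moufang set of a polarity}

\begin{lemma}\label{le:mouf}
Let $\Psi$ be a polarity whose set $X$ of absolute flags has at least two elements.
For $F\in X$, let $U_F$ be the group of elements of $R_F$ commuting with $\Psi$.
Then $\mouf(\Psi):=\bigl(X,(U_F)_{F\in X}\bigr)$ is a Moufang set, and every collineation commuting with $\Psi$ induces an automorphism of it.
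\end{lemma}
\begin{proof}
Let $F',F''\in X\setminus\{F\}$, and let $u$ be the unique element of $R_F$ sending $F'$ to $F''$.
As $\Psi$ fixes all three flags, $\Psi u\Psi$ is also such an element, so $u\in U_F$.
Hence $U_F$ is sharply transitive on $X\setminus\{F\}$.
If a collineation $g$ commutes with $\Psi$, then it preserves $X$ and $gU_Fg^{-1}=U_{gF}$.
\end{proof}

\subsection{The four types of polarities}\label{ss:types}

Let $\eta$ be an automorphism of $\oct$ with $\eta^2=1$, and put $a^*=\eta(\bar a)$.
Let $\pi$ be the automorphism of $J$ that reverses the order of the rows and of the columns, and let $\omega(x)=\pi(\eta(x))$, where $\eta$ is applied entrywise.
Then $\omega$ is a semilinear automorphism of $J$ with $\omega^2=1$, so
\[ \Psi_\eta\colon (x)\leftrightarrow[\omega x] \]
is a polarity.
It sends $(v_1:v_2:v_3)$ to $[\eta v_3:\eta v_2:\eta v_1]$, which by \eqref{eq:chart} means that
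\begin{equation}\label{eq:Psi}
\Psi_\eta\colon\quad (a,b)\leftrightarrow[a^*,-b^*],\qquad (c)\leftrightarrow[c^*],\qquad (\infty)\leftrightarrow[\infty].
\end{equation}

\begin{proposition}\label{pr:normal}
Every polarity $\Psi$ with at least two absolute points is conjugate to some $\Psi_\eta$.
If $F_\infty$ and $F_0$ are absolute, then the conjugating collineation can be chosen to commute with every $\lambda(t)$.
\end{proposition}
\begin{proof}
By transitivity on pairs of opposite flags, we may assume that $F_\infty$ and $F_0$ are absolute.
Then $\Psi$ sends the point $(0)=[\infty]\cap[0,0]$ to the line $[0]$.
So there are permutations $f,g$ of $\oct$, both fixing $0$, with $\Psi[a]=(f(a))$ and $\Psi[0,b]=(0,g(b))$.
Since $(a,b)=[a]\cap[0,b]$, we get
\[ \Psi(a,b)=[f(a),g(b)]. \]

We first arrange that $f(1)=1$.
Let $u=f(1)$.
The product $a\circ b=a(u^{-1}b)$ makes $\oct$ a composition algebra with unit $u$ and norm $N/N(u)$.
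Composition algebras with similar norms are isomorphic \cite[Theorem 1.7.1]{SV}, so there is an $E$-linear isomorphism $\kappa\colon(\oct,\circ)\to\oct$.
As $\kappa(m)\kappa(ua)=\kappa(ma)$, the maps
\[ (a,b)\mapsto(\kappa(ua),\kappa(b)),\qquad [m,n]\mapsto[\kappa(m),\kappa(n)] \]
define a collineation.
It commutes with every $\lambda(t)$, fixes $F_\infty$, $F_0$ and $(1,0)$, and sends $[u,0]$ to $[1,0]$.
After conjugating by it, we have $f(1)=1$.

From $\Psi^2(0,b)=(0,b)$ we get $g^2=1$, so $\Psi[m,n]=(f^{-1}(m),g(n))$.
Applying $\Psi$ to the incidence $(a,b)\in[m,ma+b]$ now gives
\[ f(a)f^{-1}(m)+g(ma+b)=g(b)\qquad\text{for all } a,b,m\in\oct. \]
Taking $m=1$ and $b=0$ shows that $g=-f$.
Taking $m=1$ then shows that $f$ is additive, so $f^2=1$.
Finally, $b=0$ gives $f(ma)=f(a)f(m)$.
Thus $\eta(a):=f(\bar a)$ is an automorphism with $\eta^2=1$.
The polarities $\Psi$ and $\Psi_\eta$ agree on all points $(a,b)$, so they are equal.
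\end{proof}

The \emph{type} of $\Psi_\eta$ is the case of the next lemma to which $\eta$ belongs.

\begin{lemma}\label{le:types}
Let $\eta$ be an automorphism of $\oct$ with $\eta^2=1$. Then exactly one of the following holds.
\begin{compactenum}[\rm (I)]
\item $\eta=1$.
\item $\oct=\oct_k\otimes_kE$ and $\eta=1\otimes\gamma$, where $E/k$ is a separable quadratic extension with non-trivial automorphism $\gamma$, and $\oct_k$ is an octonion $k$-algebra.
\item $\ch E\neq2$, $\oct=D\oplus Dc$ for a quaternion subalgebra $D$ and some $c\in D^\perp$, and $\eta(d+d'c)=d-d'c$.
\item $\ch E=2$, $\oct=D\oplus Dz$ for a $4$-dimensional subalgebra $D$ with $T(D)=0$ and some $z$ with $T(z)=1$, and $\eta(d+d'z)=d+d'\bar z$.
\end{compactenum}
\end{lemma}
\begin{proof}
If $\eta$ is non-trivial on $E$, then Galois descent gives (II).
So assume that $\eta\neq1$ is $E$-linear, and let $D$ be its fixed subalgebra.

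If $\ch E\neq 2$, then the $(-1)$-eigenspace of $\eta$ is $D^\perp$.
Right multiplication by a non-zero $c\in D^\perp$ interchanges the two eigenspaces, which gives (III).

If $\ch E=2$, let $\delta=\eta+1$.
Then $\delta^2=0$ and $\delta(da)=d\delta(a)$ for $d\in D$.
So $\im\delta$ is a non-zero left ideal of the division algebra $D=\ker\delta$.
Hence $\im\delta=D$, and therefore $\dim D=4$ and $T(D)=0$.
Choose $z$ with $\delta(z)=1$; then $\oct=D\oplus Dz$.
From $N(z)=N(\eta z)=N(z+1)$ we get $T(z)=1$, so $\eta(z)=\bar z$.
\end{proof}

Each type occurs whenever $E$ and $\oct$ allow it.
For (IV), write $\oct=Q\oplus Qc$ with $Q$ a quaternion subalgebra and $c\in Q^\perp$, and conjugate both coordinates by an element of $Q\setminus E$ of trace zero.

\section{Identification of the Moufang sets}\label{se:ident}

\subsection{The general formula}

By \eqref{eq:Psi}, the absolute points of $\Psi_\eta$ are $(\infty)$ and the elements of
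\begin{equation}\label{eq:U}
U=\{(a,b)\in\oct\times\oct\mid a^*a+b+b^*=0\}.
\end{equation}
There are at least three of them, because $U$ contains all $(0,b-b^*)$.
If $(a,b)\in U$ and $b=0$, then $a=0$.

\begin{proposition}\label{pr:formula}
We have $\mouf(\Psi_\eta)=\mouf(U,\tau)$, where
\begin{equation}\label{eq:tau}
(a,b)+(c,d)=(a+c,\ b+d-c^*a),\qquad \tau(a,b)=(-ab^{-1},\,b^{-1}).
\end{equation}
\end{proposition}
\begin{proof}
Let $(c,d)\in U$.
The element of $U_{F_\infty}$ sending $F_0$ to the absolute flag $\bigl((c,d),[c^*,-d^*]\bigr)$ is $x(c,d,c^*)$.
By \eqref{eq:x}, it acts on $U$ as $(a,b)\mapsto(a,b)+(c,d)$.
So $U$ is a group, and $U_{F_\infty}$ is its group of right translations.

Let $\sigma$ be $\pi$ followed by conjugation by $\diag(1,-1,1)$.
This automorphism of $J$ commutes with $\omega$, so it induces a collineation commuting with $\Psi_\eta$.
It interchanges $(0,0)$ and $(\infty)$.
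For $b\neq0$, it sends $(b:a:1)$ to
\[ (1:-a:b)=(b^{-1}:-ab^{-1}:1); \]
the rescaling is allowed because $a$ and $b$ lie in an associative subalgebra.
Hence $\sigma$ induces $\tau$, and Lemma~\ref{le:mouf} finishes the proof.
\end{proof}

\subsection{Type I -- Moufang sets of type $F_4$}

For $\eta=1$, the condition in \eqref{eq:U} reads $N(a)+T(b)=0$, and \eqref{eq:tau} is the formula defining the Moufang sets of type $F_4$ in \cite{DMVM}.

\subsection{Type II -- Moufang sets of type $^2\!E_6$}

In this subsection, $E/k$ is a separable quadratic extension with non-trivial automorphism $\gamma$.
If $G$ is a semisimple $k$-group, then $\gamma$ acts on $G(E)$ and on the building of $G_E$, and we denote both actions by $\theta$.
The parabolic $k$-subgroups of $G$ correspond to the $\theta$-stable parabolic $E$-subgroups, and $\theta$ permutes types according to the Galois action on the Dynkin diagram \cite[\S\S5--6]{BT}.
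Recall that the index $\outE$ has $\{\alpha_1,\alpha_6\}$ as its only distinguished orbit.

\begin{lemma}\label{le:descent}
Let $G$ be a $k$-group with $G_E=H$, and assume that $\theta$ acts on $\PO$ as a polarity $\Psi$ with at least two absolute points.
Then $G$ has index $\outE$, and $\mouf(G)=\mouf(\Psi)$.
\end{lemma}
\begin{proof}
No point or line is fixed by $\Psi$, and the fixed flags are the absolute ones.
So the proper parabolic $k$-subgroups of $G$ are the groups $P_F$ with $F$ absolute.
These are minimal parabolic subgroups of $H$, so the distinguished vertices of $G$ are $\alpha_1$ and $\alpha_6$.
They form one orbit, since $\Psi$ interchanges points and lines.
Finally, $\theta(g)$ acts on $\PO$ as $\Psi g\Psi$ for each $g\in H(E)$.
By Theorem~\ref{th:inner}(ii), the $k$-points of the unipotent radical of $P_F$ are thus the elements of $R_F$ commuting with $\Psi$.
\end{proof}

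\begin{lemma}\label{le:nonsplit}
Let $G$ be a $k$-group of index $\outE$, and let $E$ be the quadratic extension over which it becomes inner.
Then $G_E$ has index $\innE$.
\end{lemma}
\begin{proof}
The vertices $\alpha_1$ and $\alpha_6$ remain distinguished over $E$.
By \cite[Table II]{Boulder}, an inner form of $E_6$ with this property has index $\innE$ or is split.

Suppose that $G_E$ is split, and let $M$ be the semisimple anisotropic kernel of $G$.
Then $M_E$ is split of type $D_4$, and $\gamma$ fixes $\alpha_2,\alpha_4$ and interchanges $\alpha_3,\alpha_5$.
The building of $M_E$ is that of a hyperbolic quadratic form on $E^8$.
We may take the vertices of type $\alpha_2$ to be the singular $1$-spaces, and those of types $\alpha_3$ and $\alpha_5$ to be the two families of totally singular $4$-spaces.

Let $W$ be such a $4$-space.
Then $W$ and $\theta W$ belong to different families, so $W\cap\theta W$ has dimension $1$ or $3$.
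In the first case, $W\cap\theta W$ is the only vertex of type $\alpha_2$ incident with both $W$ and $\theta W$, so it is fixed by $\theta$.
In the second case, $\{W,\theta W\}$ is a $\theta$-stable edge of the building.
In either case $M$ has a proper parabolic $k$-subgroup, contradicting its anisotropy.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:II}
If $\eta$ is of type~II, then the Moufang set $\mouf(U,\tau)$ given by \eqref{eq:U} and \eqref{eq:tau} is that of a $k$-group of index $\outE$.
Conversely, let $G$ be a group of index $\outE$ over an arbitrary field $k$.
Then $\mouf(G)\cong\mouf(\Psi_\eta)=\mouf(U,\tau)$ for some octonion division algebra $\oct=\oct_k\otimes_kE$ and $\eta=1\otimes\gamma$.
\end{theorem}
\begin{proof}
Let $\eta$ be of type II.
Then $J$, $H$, $\pi$ and $\dagger$ are defined over $k$, and since $\pi^\dagger=\pi$, the map $g\mapsto\pi g^\dagger\pi$ is a $k$-automorphism of $H$ of order two.
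Twisting by it gives a $k$-group $G$ with $G_E=H$ and $\theta(g)=\omega g^\dagger\omega$.
By the definition of $\Psi_\eta$, this element acts on $\PO$ as $\Psi_\eta g\Psi_\eta$.
So $\theta$ sends the stabilizer of a flag $F$ to that of $\Psi_\eta F$; in other words, it acts on the building as $\Psi_\eta$.
Lemma~\ref{le:descent} and Proposition~\ref{pr:formula} give the first statement.

Conversely, let $G$ have index $\outE$; we may assume that it is simply connected.
By Lemma~\ref{le:nonsplit} and Theorem~\ref{th:inner}(i), we have $G_E=H$ for an octonion division algebra $\oct$ over a separable quadratic extension $E$ of $k$.
Since $\gamma$ interchanges $\alpha_1$ and $\alpha_6$, the involution $\theta$ acts on $\PO$ as a polarity $\Psi$.
Two opposite minimal parabolic $k$-subgroups provide two absolute flags.
After changing the identification $G_E=H$ by an element of $H(E)$, these flags are $F_\infty$ and $F_0$.
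Let $\eta$ be as in Proposition~\ref{pr:normal}. By Lemma~\ref{le:descent},
\[ \mouf(G)=\mouf(\Psi)\cong\mouf(\Psi_\eta). \]

It remains to show that $\eta$ induces $\gamma$ on $E$.
As $\theta$ stabilizes $P_{F_\infty}$ and $P_{F_0}$, it stabilizes $S$ and permutes its two simple roots.
Now $\lambda$ is the only cocharacter of $S$ having pairing $1$ with both of them, so $\lambda$ is defined over $k$.
Thus $\Psi\lambda(t)\Psi=\lambda(\gamma t)$ on $\PO$.
By the last statement of Proposition~\ref{pr:normal}, the same holds for $\Psi_\eta$.
But \eqref{eq:lambda} and \eqref{eq:Psi} give $\Psi_\eta\lambda(t)\Psi_\eta=\lambda(\eta t)$.
Hence $\eta t=\gamma t$ for all $t\in E^\times$.
\end{proof}

\begin{remark}
The $E$-points of the adjoint group $H^{\mathrm{ad}}$ act faithfully on $\PO$, and $\theta$ acts on them as conjugation by the polarity.
So the centralizer of a polarity of type II in $H^{\mathrm{ad}}(E)$ is the group $G^{\mathrm{ad}}(k)$.
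\end{remark}

\subsection{Type III -- hermitian Moufang sets}

\begin{theorem}\label{th:III}
Let $\eta$ be of type III, and let $\beta=N(c)$.
Then $\mouf(U,\tau)$ is isomorphic to the hermitian Moufang set of the form $h(v,w)=\bar v_1w_1+\beta\bar v_2w_2$ on $D^2$.
In particular, it is of type $C_4$.
\end{theorem}
\begin{proof}
The multiplication of $\oct=D\oplus Dc$ is given by
\[ (p+qc)(r+sc)=(pr-\beta\bar sq)+(sp+q\bar r)c. \]
Write $a=v_1+v_2c$ and $b=b_1+b_2c$, and put $t=\beta N(v_2)-b_1$.
Then $h(v,v)=N(a)$, so $h$ is anisotropic.
Since $a^*=\bar v_1+v_2c$, we have $b+b^*=T(b_1)+2b_2c$ and, with similar notation for $a'$,
\[ a'^*a=(\bar v_1'v_1-\beta\bar v_2v_2')+(v_2\bar v_1'+v_2'\bar v_1)c. \]
So $(a,b)\in U$ if and only if $b_2=-v_2\bar v_1$ and $T(t)=h(v,v)$.
Hence $(a,b)\mapsto(v,t)$ is a bijection $U\to U_h$.
It is a homomorphism, because the $t$-coordinate of $(a,b)+(a',b')$ is
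\[ \beta N(v_2+v_2')-b_1-b_1'+\bar v_1'v_1-\beta\bar v_2v_2'=t+t'+h(v',v). \]

For $(a,b)\in U$ we have $\bar b=\bar b_1+(v_2\bar v_1)c$ and $N(v_1)+b_1=T(t)-t=\bar t$. Therefore
\[ a\bar b=v_1\bigl(\bar b_1-\beta N(v_2)\bigr)+\bigl(v_2(N(v_1)+b_1)\bigr)c=-v_1\bar t+(v_2\bar t\,)c. \]
Taking norms gives $N(b)=N(t)$ if $a\neq0$, and this also holds if $a=0$, as then $b=-t$.
Consequently $-ab^{-1}=v_1t^{-1}-(v_2t^{-1})c$, and the $t$-coordinate of $\tau(a,b)$ is $(\beta N(v_2)-\bar b_1)/N(t)=t^{-1}$.
So $\tau$ corresponds to $\tau_h\circ\varepsilon$, where $\varepsilon$ is the automorphism of $U_h$ changing the sign of $v_2$.
By section~\ref{ss:Utau}, the two Moufang sets are isomorphic.
\end{proof}

\subsection{Type IV -- projective Moufang sets}

\begin{theorem}
Let $\eta$ be of type IV.
Then $U=\{(0,b)\mid b\in D\oplus Ez\}$, and $\mouf(U,\tau)$ is isomorphic to the Moufang subset of $\mouf(\oct)$ on the $5$-dimensional subspace $D\oplus Ez$.
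\end{theorem}
\begin{proof}
Let $\delta=\eta+1$, so that $b+b^*=\delta(b)+T(b)$.
If $b+b^*\in E$, then $\delta(b)\in E$, which means that $b\in D\oplus Ez$.
On this subspace $\delta$ and $T$ agree. Hence
\begin{equation}\label{eq:IV}
b+b^*\in E\iff b\in D\oplus Ez\iff b+b^*=0.
\end{equation}
Let $(a,b)\in U$.
Then $a^*a=b+b^*$ has trace zero, whereas
\[ T(a^*a)=N(\eta a+a)-N(\eta a)-N(a)=N(\delta a). \]
So $a\in D$, and $b+b^*=a^*a=N(a)$ lies in $E$.
By \eqref{eq:IV}, we get $a=0$, and $U$ is as stated.
On this set, \eqref{eq:tau} reduces to the addition of $\oct$ and the map $b\mapsto b^{-1}=-b^{-1}$.
\end{proof}

\end{document}
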